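\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\Fr}{\mathcal F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{Pr}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\nPr}[1]{#1\mathrm{Pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Tot}{Tot}
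\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{remark}[subsection]{Remark}

\title{Universal categorification of sheaf theories with descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Stefanich's categorification of presentable six-functor formalisms to formalisms in which only some maps admit pushforwards, and we make it compatible with descent. Our main result shows that a formalism has a sequence of categorifications satisfying descent for a given topology if and only if it satisfies descent itself, and that there is then a universal choice. As applications, we construct topological field theories from arbitrary sheaf theories, and prove that Stefanich's categorification is unique and extends to prestacks with no change of target. An example shows that the two concessions which we make in order to obtain descent are unavoidable.
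\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f: X \to Y$ be a morphism of schemes. Quasi-coherent sheaves can always be pulled back along $f$, and if $f$ is an fpqc cover with \v{C}ech nerve $X_\bullet$ then
\[
\QCoh(Y) = \Tot \QCoh(X_\bullet).
\]
Pushforward is more fragile. Base change requires finiteness assumptions on $f$. Even when these hold, the codescent formula
\[
\QCoh(Y) = |\QCoh(X_\bullet)|
\]
is a separate condition, which for affine schemes amounts to descendability (\cite{Cat} example 4.4). Most sheaf theories show the same asymmetry.

In \cite{Cat}, Stefanich attaches to a presentable six-functor formalism $\Sh$ a sequence of theories $n\Sh$ of sheaves of higher categories. His construction depends on pushforwards in two ways. They must exist along all maps (\cite{Cat} theorem 1.5), and $2\Sh$ descends along a map only if $\Sh$ satisfies universal codescent along it (\cite{Cat} proposition 4.2). The purpose of this paper is to remove both restrictions.

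Throughout, $\C$ is a small $\infty$-category with finite limits, and $E$ is a class of maps which contains the isomorphisms and is stable under composition and base change. We let $\Corr(\C,E)$ be the $\infty$-category of spans $X \leftarrow T \to Y$ whose right leg is in $E$. A \emph{formalism} is a lax symmetric monoidal functor $\Sh: \Corr(\C,E) \to \Pr$.

\subsection*{Field theories from arbitrary sheaf theories}

The first consequence of our results is that pushforwards are not needed to organize the categories $\Sh(\Maps(M,X))$ into a fully extended field theory.

\begin{theorem}\label{thm tqft}
Let $\Sh$ be a formalism on $(\C,E)$. There are presentable symmetric monoidal $(\infty,n+1)$-categories $A_n$, $n \geq 1$, with $\End_{A_{n+1}}(1) = A_n$, and for each $X \in \C$ and $n \geq 0$ a symmetric monoidal functor $\chi_X: n\Cob \to A_{n+1}$, such that
\[
\Hom_{A_1}(1, \chi_X(M)) = \Sh(\Maps(M,X))
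\]
for every closed $n$-manifold $M$. If the maps $X \to \Maps(S^d, X)$ belong to $E$ for $-1 \leq d \leq n$, then $\chi_X$ extends to $(n+1)\Cob$.
\end{theorem}

When $E$ contains all maps this is \cite{Cat} theorem 1.2. When $E$ contains only the isomorphisms, it applies to any presheaf of presentable symmetric monoidal $\infty$-categories.

\subsection*{Categorification with descent}

Let $n\Corr(\C)$ be the $(\infty,n)$-category of iterated spans. We denote by $n\Corr(\C,E)$ the subcategory containing \emph{all} cells of dimension less than $n$, and those $n$-cells whose right leg is in $E$. Requiring instead that the left leg be in $E$ defines $n\Corr(\C,E)^\circ$. Thus $1\Corr(\C,E)^\circ = \Corr(\C,E)^\op$.

A \emph{tower} is a sequence of cocomplete symmetric monoidal $\nPr{n}$-linear $\infty$-categories $A_n$, $n \geq 1$, with equivalences $\End_{A_{n+1}}(1) = A_n$. We write $\Gamma = \Hom_{A_n}(1,-)$. A \emph{representation} is a tower together with a compatible sequence of symmetric monoidal functors
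\[
F_n: n\Corr(\C,E)^\circ \to A_n
\]
(see definitions \ref{def tower} and \ref{def rep}). We set $n\Sh_F(X) = \Hom_{A_n}(F_nX, 1)$. For $n \geq 2$ every object is self dual, so this agrees with $\Gamma(F_nX)$. In that case the span $X \leftarrow Y \to *$ defines an object $[Y/X]$ of $n\Sh_F(X)$ for each map $Y \to X$.

A \emph{categorification} of $\Sh$ is a representation with an isomorphism of lax symmetric monoidal functors $\Sh = 1\Sh_F$. Given a topology $\tau$ on $\C$, we call a representation \emph{local} if every $n\Sh_F$ is a sheaf with respect to pullback. Our notion of topology allows for hyperdescent (see \ref{conventions}). The main result is the following:

\begin{theorem}\label{thm main}
Let $\Sh$ be a formalism on $(\C,E)$ and let $\tau$ be a topology on $\C$. Then $\Sh$ admits a local categorification if and only if it is a sheaf with respect to pullback. In that case there is a local categorification
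\[
n\Sh^\sharp: n\Corr(\C,E)^\circ \to \nPr{n}_{\Sh}
\]
with the following properties, where $n\Sh(X) = \Hom(n\Sh^\sharp(X),1)$.
\begin{enumerate}[\normalfont (1)]
\item For every local representation $F$, maps of representations $\Sh^\sharp \to F$ are equivalent to lax symmetric monoidal transformations $\Sh \to 1\Sh_F$. In particular, $\Sh^\sharp$ is the initial local categorification.
\item The $(\infty,n+1)$-category $\nPr{n}_{\Sh}$ and the $(\infty,n)$-categories $n\Sh(X)$ are presentable. For $n \geq 2$ the objects $[Y/X]$ generate $n\Sh(X)$ under weighted colimits.
\item We have $\Hom([Y/X],[Z/X]) = (n-1)\Sh(Y \times_X Z)$ in $n\Sh(X)$ for $n \geq 3$. The same holds for $n=2$ if $Z \to X$ and its diagonal belong to $E$.
\item For $n \geq 2$, the functor $\Gamma$ takes values in $\nPr{n}$ and preserves weighted colimits. If $\tau$ is trivial this also holds for $n = 1$.
\end{enumerate}
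\end{theorem}

For instance, $\QCoh$ admits a categorification in which every $n\Sh$ is an fpqc sheaf, on any small category of spectral schemes closed under finite limits, with $E$ the quasi-compact quasi-separated maps.

Theorem \ref{thm main} departs from \cite{Cat} theorem 1.5 in two respects. It recovers $\Sh$ from maps into the unit rather than out of it, and it does not assert that $\Gamma$ preserves colimits when $n=1$ and $\tau$ is nontrivial. Without descent, neither change is needed. Define a \emph{covariant categorification} to be a tower with compatible symmetric monoidal functors $F_n: n\Corr(\C,E) \to A_n$ and a lax symmetric monoidal isomorphism $\Sh = \Gamma F_1$.

\begin{theorem}\label{thm covariant}
Every formalism on $(\C,E)$ has an initial covariant categorification. Its terms $A_n$ are presentable, and it satisfies the two conditions of \cite{Cat} theorem 1.5:
\begin{enumerate}[\normalfont (a)]
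\item For $n \geq 2$, the images of the morphisms $* \to X$ of $n\Corr(\C,E)$ generate $\Gamma(F_nX)$ under weighted colimits.
\item For $n \geq 1$, the functor $\Gamma$ takes values in $\nPr{n}$ and preserves weighted colimits.
\end{enumerate}
\end{theorem}

One would like a single statement containing both theorems. This is impossible, already for quasi-coherent sheaves and the Zariski topology:

\begin{theorem}\label{thm sharp}
\leavevmode
\begin{enumerate}[\normalfont (1)]
\item There is a formalism which is a sheaf, but which has no covariant categorification for which $\Gamma F_2$ is a sheaf.
\item There is a formalism which is a sheaf, with $E$ the class of all maps, but which has no local categorification for which $\Gamma$ preserves colimits on $A_1$.
\end{enumerate}
\end{theorem}

When $E$ contains all maps the two notions of categorification coincide, because reversal of spans is the duality functor of $\Corr(\C)$ (\cite{GR} chapter 9, \cite{HM} section 2.4). Our last result shows that theorem \ref{thm main} then recovers the construction of \cite{Cat}, and that enlarging $\C$ by stacks does not change the targets.

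\begin{theorem}\label{thm compare}
\leavevmode
\begin{enumerate}[\normalfont (1)]
\item Suppose that $E$ contains all maps. Then any categorification satisfying {\normalfont (a)} and {\normalfont (b)}, such as the one in \cite{Cat}, is uniquely isomorphic to the one given by theorem \ref{thm main} for the trivial topology.
\item Let $E$ be arbitrary, and suppose that $\Sh$ and all representable presheaves are $\tau$-sheaves. Let $\C' \supseteq \C$ be a small full subcategory of sheaves of anima, closed under finite limits, with the induced topology. Let $E'$ be the class of maps whose base changes to objects of $\C$ are maps in $E$. Then $\Sh$ extends uniquely to a formalism $\Sh'$ on $(\C',E')$ which is a sheaf. Moreover, $\nPr{n}_{\Sh'} = \nPr{n}_{\Sh}$, and $n\Sh'^\sharp$ extends $n\Sh^\sharp$.
\end{enumerate}
\end{theorem}

Taking $\tau$ trivial, the functors of \cite{Cat} thus extend to iterated spans of prestacks, with representability required only of one leg of the top dimensional cells.

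For general $E$, the closest earlier construction is the $(\infty,2)$-category of kernels of Heyer and Mann (\cite{HM} definition 4.1.3 and theorem 4.2.4), with its presentable version \cite{Six, RC}. It is a single step of categorification, which uses only the maps in $E$ as generators and has pushforwards along $E$. As noted in \cite{RC}, the theorem of \cite{Cat} applies after discarding the maps outside $E$. The theory of Gestalten of Scholze and Stefanich \cite{Gest} also produces towers from formalisms in which all maps admit pushforwards; see \cite{ALRS} section 2.1. For $\QCoh$, a theory on all prestacks was developed in \cite{Thesis}.

The proof builds on several existing ideas. Changing the enrichment of $n\Corr(\C)$ is the method of \cite{Cat}. The description of kernels as modules for Day convolution appears in \cite{Six} (appendix to lecture V) and \cite{AokiB}. Sheaves with transfers go back to Voevodsky, and the use of presheaves on overcategories to create left adjoints to pullback is familiar from motivic homotopy theory \cite{DG}. We show that sheafification and passage to modules can be performed on all the categories $n\Corr(\C,E)^\circ$ at once, with a universal property, and that descent then propagates to every categorical level.

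\subsection{Conventions and notation}\label{conventions}

From now on we drop the symbol $\infty$. We fix universes of small and large sets, and let $\kappa$ be the least cardinal which is not small. Compact always means $\kappa$-compact. A \emph{base} is a presentably symmetric monoidal category relative to the large universe. An example is the category $\widehat\Cat$ of large categories.

Let $\W_1$ be the base of large categories with small colimits. It is compactly generated, and its compact objects form $\Pr = \nPr{1}$ (\cite{Pres} proposition 5.1.4). Following \cite{Pres}, we put $\W_{n+1} = \Mod_{\nPr{n}}(\W_1)$ and let $\nPr{(n+1)}$ be its subcategory of compact objects. Each $M \in \W_{n+1}$ is the category of compact objects of the $\W_n$-module $\widehat M = \operatorname{Ind}_\kappa(M)$, so it has Hom objects in $\W_n$. By \emph{weighted colimits} in $M$ we mean small colimits and tensors with objects of $\nPr{n}$. This is also how we read the colimits in \cite{Cat} theorem 1.5. An object $x$ is \emph{atomic} if $\Hom(x,-)$ preserves weighted colimits.

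For a base $\V$ we write $\Cat^\V$ for the base of large $\V$-enriched categories \cite{GH, RZ}. We set $0\Cat^\V = \V$ and $(k+1)\Cat^\V = \Cat^{k\Cat^\V}$. A lax symmetric monoidal functor $G$ induces a change of enrichment $G_!$, and this operation preserves symmetric monoidal adjunctions. The functor $\Omega: \CAlg(\Cat^\V) \to \CAlg(\V)$ of endomorphisms of the unit has a left adjoint $B$. We use two further results.

\begin{enumerate}[(E1)]
\item For $R \in \CAlg(\V)$, the forgetful functor induces a symmetric monoidal equivalence $k\Cat^{\Mod_R(\V)} = \Mod_{B^kR}(k\Cat^\V)$ (\cite{Cat} corollary 2.4).
\item The functor $r: \W_{n+1} \to \Cat^{\W_n}$ of underlying enriched category has a symmetric monoidal left adjoint $P$, where $\widehat{PD}$ is the category of enriched presheaves on $D$. The unit embeds $D$ fully faithfully as a family of atomic generators. Conversely, a full subcategory $D \subseteq M$ of atomic generators induces an equivalence $PD = M$ (\cite{Heine} theorem 5.1, \cite{RZ} theorem A and corollary E).
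\end{enumerate}

We take for granted the construction of $n\Corr(\C)$ and the symmetric monoidal equivalences $\Omega\,(n+1)\Corr(\C) = n\Corr(\C)$ \cite{Haugseng, Thesis}. For $1 \leq k < n$, the Hom between two parallel $(n-k-1)$-cells of $n\Corr(\C,E)^\circ$ has the form $k\Corr(\C_{/S},E)^\circ$, and all compositions are given by fiber products. A map $f: X \to Y$ defines spans $f_+: X \to Y$ and $f^+: Y \to X$. For $k \geq 2$, the map $f$ and its diagonal give an adjunction $f_+ \dashv f^+$ in $k\Corr(\C_{/S},E)^\circ$, which satisfies base change. They also give an adjunction $f^+ \dashv f_+$ if $k \geq 3$, or if they both belong to $E$.

A \emph{topology} $\tau$ is an accessible left exact localization of the category of presheaves of small anima on $\C$. It is trivial if it is the identity. A \emph{cover} is a $\tau$-equivalence $U \to Y$ with $Y$ representable. Examples are covering sieves and, for a hypercomplete topology, realizations of hypercovers. We extend a functor $G$ on $\C_{/S}$ to presheaves by
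\[
G(U) = \colim_{V \to U} G(V),
\]
with $V$ ranging over representables. We call $G$ a \emph{cosheaf} if it inverts all covers over $S$. Sheaves are defined dually. By left exactness, every $\tau$-equivalence is a colimit of covers. By accessibility, it follows that the cosheaf condition can be tested on a small set of covers.

\section{Enriched categorical spectra}

In this section we describe three operations on compatible sequences of enriched higher categories: extension of scalars, lifting of the enrichment, and free addition of colimits.

\begin{definition}
Let $\V$ be a base. The category of \emph{$\V$-spectra} is the limit
\[
\Sp(\V) = \lim_{k \geq 0} \CAlg(k\Cat^\V)
\]
along the functors $\Omega$. The \emph{top Homs} of $D \in k\Cat^\V$ are defined inductively: they are $D$ itself if $k=0$, and the top Homs of its Hom objects if $k>0$. The top Homs of a spectrum $\mathbf X = (\mathbf X_k)$ are those of its terms.
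\end{definition}

Change of enrichment commutes with $\Omega$. Hence a lax symmetric monoidal functor $G$ induces a functor $G_!$ on spectra, and a symmetric monoidal adjunction induces an adjunction. Up to isomorphism, every cell of $G_!\mathbf X_k$ of dimension less than $k$ comes from $\mathbf X_k$, and the top Homs are obtained by applying $G$.

\begin{proposition}\label{prop scalars}
Let $\mathbf X$ be a $\V$-spectrum and let $\mathbf X_0 \to R$ be a map in $\CAlg(\V)$. There is a map of spectra $\mathbf X \to \mathbf X_R$ extending it, such that for every $\V$-spectrum $\mathbf Z$ we have
\[
\Map(\mathbf X_R, \mathbf Z) = \Map(\mathbf X, \mathbf Z) \times_{\Map(\mathbf X_0, \mathbf Z_0)} \Map(R, \mathbf Z_0).
\]
On $k$-th terms this map is surjective on cells of dimension less than $k$. On top Homs it is given by $H \to H \otimes_{\mathbf X_0} R$.
\end{proposition}
\begin{proof}
By (E1) and the adjunction $B^k \dashv \Omega^k$, a commutative algebra in $k\Cat^{\Mod_R(\V)}$ is the same as an object $D \in \CAlg(k\Cat^\V)$ with a map $R \to \Omega^k D$. Passing to the limit identifies $\Sp(\Mod_R(\V))$ with the category of $\V$-spectra $\mathbf Z$ equipped with a map $R \to \mathbf Z_0$. The same holds for $\mathbf X_0$ in place of $R$, and restriction of scalars corresponds to composition with $\mathbf X_0 \to R$.

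Restriction has the left adjoint $(- \otimes_{\mathbf X_0} R)_!$. Let $\mathbf X_R$ be its value on $(\mathbf X, \id)$. The adjunction gives the displayed formula fiberwise over $\Map(R, \mathbf Z_0)$. The last two assertions follow from the description of change of enrichment.
\end{proof}

\begin{lemma}\label{lem lift}
Let $G: \V' \to \V$ be a symmetric monoidal functor between bases. Assume that it is a monomorphism on mapping anima, and an isomorphism on the anima of maps out of the unit.
\begin{enumerate}[\normalfont (1)]
\item Let $\mathbf X$ be a $\V$-spectrum with a lift to $\V'$ of each top Hom, compatibly with the equivalences $\Omega \mathbf X_{k+1} = \mathbf X_k$. Suppose that all maps $H \otimes H' \to H''$ induced on top Homs by compositions and tensor products lift to $\V'$. Then these lifts are the top Homs of a $\V'$-spectrum lifting $\mathbf X$.
\item For $\V'$-spectra $\mathbf X', \mathbf Z'$, the map $\Map(\mathbf X', \mathbf Z') \to \Map(G_!\mathbf X', G_!\mathbf Z')$ is the inclusion of those maps which lift on every top Hom.
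\end{enumerate}
\end{lemma}
\begin{proof}
The functor $G$ is a monomorphism on anima of multimorphisms. Therefore an algebra in $\V'$ over any operad is the same as an algebra in $\V$ together with lifts of its underlying objects for which all operations lift. Likewise, a map of algebras lifts, uniquely, exactly when its components do.

Enriched categories with a given anima of objects are algebras over an operad. By the hypothesis on the unit, identity morphisms always lift, and $G_!$ does not affect univalence. Thus an enriched category lifts when its Homs and compositions do, and an enriched functor lifts when it does so on Homs. It also follows that $G_!: \Cat^{\V'} \to \Cat^\V$ again satisfies the hypotheses of the lemma. By induction we obtain the analogues of (1) and (2) for $k\Cat^{\V'}$. We conclude by applying the first paragraph to the commutative operad and passing to the limit over $k$.
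\end{proof}

We now turn to colimits. The following notion is a version of the Stefanich rings of \cite{Gest} and of the compactly generated categorical spectra of \cite{Aoki}.

\begin{definition}\label{def tower}
The category of \emph{towers} is $\Tow = \lim_{n \geq 1} \CAlg(\W_{n+1})$, with transition functors $\Omega r = \End(1)$.
\end{definition}

\begin{notation}
We define symmetric monoidal functors $P^k: k\Cat^{\W_2} \to \W_{k+2}$ by $P^0 = \id$ and $P^{k+1} = P \circ (P^k)_!$. Their right adjoints are given by $r^0 = \id$ and $r^{k+1} = (r^k)_! \circ r$.
\end{notation}

\begin{lemma}\label{lem compact}
Let $f: M \to N$ be a map in $\W_{n+1}$ whose image generates $N$ under colimits, and which has a right adjoint $g$ preserving weighted colimits. If $M$ is compact, then so is $N$.
\end{lemma}
\begin{proof}
Put $T = gf$. By the monadicity theorem, $\widehat N$ is the category of left $T$-modules in $\widehat M$. By \cite{HA} theorems 4.8.4.1 and 4.8.4.6, a linear colimit preserving functor out of $\widehat N$ is then a right $T$-module in such functors out of $\widehat M$. It preserves compact objects if and only if its composite with $f$ does. Hence for $K \in \W_{n+1}$ we have
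\[
\Fun_{\W_{n+1}}(N,K) = \operatorname{RMod}_T(\Fun_{\W_{n+1}}(M,K)).
\]
The category $\Fun_{\W_{n+1}}(M,K)$ commutes with $\kappa$-filtered colimits in $K$, since the tensors of $M$ with the categories $[m]$ are compact. The formation of modules over a monad is a small weighted limit of categories, so it also commutes with $\kappa$-filtered colimits.
\end{proof}

\begin{proposition}\label{prop tower}
The formulas $(\mathbf P \mathbf X)_n = P^{n-1}\mathbf X_{n-1}$ and $(\mathbf r A)_k = r^k A_{k+1}$ define an adjunction
\[
\mathbf P: \Sp(\W_2) \rightleftarrows \Tow : \mathbf r.
\]
Suppose that the top Homs of $\mathbf X$ are compact, and that each $\mathbf X_k$ has a small set of isomorphism classes of cells in each dimension less than $k$. Then:
\begin{enumerate}[\normalfont (1)]
\item Each $(\mathbf P\mathbf X)_n$ belongs to $\nPr{(n+1)}$.
\item For $n \geq 2$ and objects $x,y$ of $\mathbf X_{n-1}$, their Hom in $(\mathbf P\mathbf X)_n$ is $P^{n-2}\Hom_{\mathbf X_{n-1}}(x,y)$, and belongs to $\nPr{n}$. For $n \geq 3$, the morphisms $x \to y$ in $\mathbf X_{n-1}$ are atomic generators of it.
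\item For $n \geq 2$, the functor $\Gamma$ on $(\mathbf P\mathbf X)_n$ preserves weighted colimits and takes values in $\nPr{n}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Omega r^{k+1} = r^k \Omega r$, so $\mathbf r$ is well defined. The mate of this identification is the composite
\[
P^k \Omega D \to \Omega (P^k)_! D \to \Omega r P (P^k)_! D.
\]
The first map is an isomorphism because change of enrichment commutes with $\Omega$, and the second is one by (E2). The adjunctions $P^k \dashv r^k$ therefore pass to the limit.

Let $D \in \Cat^{\W_m}$ have compact Homs and a small set $I$ of representatives for its objects. These define a map $\coprod_I \nPr{m} \to PD$ whose image generates. Its right adjoint is evaluation at $I$. Indeed, evaluation preserves weighted colimits and sends representables to compact objects, so it sends all of $PD$ to compact objects. By lemma \ref{lem compact}, $PD$ is compact.

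Induction on $k$ now shows that $P^k$ sends an object of $k\Cat^{\W_2}$ with compact top Homs and small sets of cells to a compact object. This proves (1) and the presentability in (2). The rest of (2) is (E2). In (3), the functor $\Gamma$ is evaluation at the unit, which we have just discussed.
\end{proof}

\section{Sheafification of \texorpdfstring{$n\Corr(\C,E)$}{nCorr(C,E)}}

Fix a topology $\tau$ on $\C$. We first show that locality of a representation is a condition on top Homs, and then impose that condition universally.

\begin{definition}\label{def rep}
Let $\mathbf C^\circ$ be the $\widehat\Cat$-spectrum with $k$-th term $(k+1)\Corr(\C,E)^\circ$. Its top Homs have the form
\[
J_S = \Corr(\C_{/S},E)^\op.
\]
A \emph{representation} in a tower $A$ is a map $F$ from $\mathbf C^\circ$ to the $\widehat\Cat$-spectrum underlying $\mathbf r A$. A map of representations is a map of towers under $\mathbf C^\circ$. Pullback along $f$ in $n\Sh_F$ is precomposition with $F_n(f_+)$.
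\end{definition}

\begin{lemma}\label{lem kernel}
Let $F$ be a representation, let $n \geq 2$, and consider maps $z: Z \to X$ and $p: Z \to *$.
\begin{enumerate}[\normalfont (1)]
\item If $n \geq 3$, or if $z$ and its diagonal belong to $E$, then
\[
\Hom_{n\Sh_F(X)}([Y/X],[Z/X]) = (n-1)\Sh_F(Y \times_X Z),
\]
naturally in $F$.
\item If $E$ contains all maps, then $\Hom([Z/X], M) = \Gamma(M \circ F_n(z_+p^+))$ for $M \in n\Sh_F(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $g = [Z/X] = F_n(p_+z^+)$ and $h = F_n(z_+p^+)$. In case (1) we have $g \dashv h$. Precomposition gives a linear adjunction, so $\Hom(M, g) = \Hom_{A_{n-1}}(M \circ h, 1)$. It remains to note that $[Y/X] \circ h = F_{n-1}(Y \times_X Z)$. In case (2) we also have $h \dashv g$, whence $\Hom(g, M) = \Hom_{A_{n-1}}(1, M \circ h)$.
\end{proof}

\begin{lemma}\label{lem descent}
Let $K \in \W_m$ with $m \geq 2$, let $T \in K$, and let $G: 2\Corr(\C_{/S},\mathrm{iso})^\circ \to K$ be a functor of $2$-categories. Put $D(Y) = \Hom_K(GY,T)$, regarded as a presheaf of categories on $\C_{/S}$. Let $e_Y: \C_{/Y} \to \End_K(GY)$ send $V$ to the image of $Y \leftarrow V \to Y$. Then $D$ is a sheaf if and only if the map
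\[
M \circ e_Y(U) \to M
\]
is an isomorphism for every cover $U \to Y$ over $S$ and every $M \in D(Y)$.
\end{lemma}
\begin{proof}
For $v: V \to Y$ in $\C_{/S}$, the pullback $v^*$ preserves colimits and has the left adjoint $v_\sharp = - \circ G(v^+)$. These adjoints satisfy base change. Extend $D$ to presheaves by limits. For a map $u: U \to Y$ from a presheaf, $u^*$ then has the left adjoint
\[
u_\sharp N = \colim_{V \to U} v_\sharp (N|_V).
\]
This satisfies base change along maps $Y' \to Y$ in $\C_{/S}$, since $U \times_Y Y' = \colim V \times_Y Y'$.

We have $v_\sharp v^* M = M \circ e_Y(V)$ over $M$, naturally in $V$. To see the naturality, note that $\phi \mapsto M \circ G(\phi)$ is a map of presheaves $\Hom(-,Y) \to D$ which commutes with the left adjoints and sends $\id_Y$ to $M$. It therefore suffices to treat the object $\id_Y$ of the presheaf $\Hom(V,Y) = \C_{/V \times_S Y}$. There pullback is base change and its left adjoint is the forgetful functor, so the claim is immediate.

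Thus the map in the statement is the counit $u_\sharp u^* M \to M$, and the condition says that $D$ sends covers to fully faithful functors. This holds if $D$ is a sheaf.

Conversely, assume the condition. Then $D$ sends every $\tau$-equivalence to a fully faithful functor, since these functors are closed under limits. Let $u: U \to Y$ be a cover. We must show that the unit $N \to u^*u_\sharp N$ becomes an isomorphism on each representable $V \to U$. Let $p: U' \to U$ and $q: U' \to V$ be the projections from $U' = U \times_Y V$. The cover $q$ has a section $s$, which is then a $\tau$-equivalence. Since $s^*$ is fully faithful and $s^*q^* = \id$, the functor $q^*$ is an equivalence. By base change, $p^*$ sends our unit to the unit $p^*N \to q^*q_\sharp p^*N$, which is an isomorphism. We conclude because $V \to U$ factors as $ps$.
\end{proof}

The next statement is an analogue of \cite{Cat} proposition 4.2 for arbitrary representations.

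\begin{proposition}\label{prop descent}
For a representation $F$, the following are equivalent:
\begin{enumerate}[\normalfont (1)]
\item Each $F_n$ restricts to a cosheaf $\C \to A_n$.
\item $F$ is local.
\item $2\Sh_F$ is a sheaf.
\item For each cover $U \to Y$, the map $[U/Y] \to [Y/Y]$ is an isomorphism in $2\Sh_F(Y)$.
\item The functor induced by $F$ on each top Hom $J_S$ restricts to a cosheaf on $\C_{/S}$.
\end{enumerate}
If these hold, then $[-/X]: \C_{/X} \to n\Sh_F(X)$ is a cosheaf for all $X$ and all $n \geq 2$.
\end{proposition}
\begin{proof}
Mapping into the unit shows that (1) implies (2), and (3) is a special case of (2). To deduce (4) from (3), apply lemma \ref{lem descent} with $G = F_2$, $T = 1$ and $M = [Y/Y]$.

Assume (4). Every top Hom of $\mathbf C^\circ$ occurs in some $n\Corr(\C,E)^\circ$ with $n \geq 2$, as the Hom between two objects $X,X'$ of a $2$-category $2\Corr(\C_{/S'},E)^\circ$. In this case $S = X \times_{S'} X'$. Fix $Y \to S$. Naturally in $V \in \C_{/Y}$, the span $X \leftarrow V \to X'$ is the composite of
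\[
X \leftarrow Y \to Y \times X' \qquad \text{and} \qquad Y \times X' \leftarrow V \times X' \to X'.
\]
The second span is the tensor product of $\id_{X'}$ with the morphism $Y \leftarrow V \to *$ of $2\Corr(\C,E)^\circ = \Omega^{n-2} n\Corr(\C,E)^\circ$. So the restriction to $\C_{/Y}$ of the functor in (5) is obtained from $[-/Y]: \C_{/Y} \to 2\Sh_F(Y)$ by tensoring and composing with fixed cells of $A_n$. These operations preserve colimits, and (5) follows.

Assume (5). We prove the following claim by induction on $k \geq 1$. For every $n>k$ and every pair of parallel $(n-k-1)$-cells, the functor
\[
G: k\Corr(\C_{/S},E)^\circ \to K
\]
induced by $F_n$ on their Hom restricts to a cosheaf on $\C_{/S}$. Here $K \in \W_{k+1}$ is the corresponding Hom in $A_n$.

The case $k=1$ is (5). Let $k \geq 2$. The functor $e_Y$ is a restriction of the functor induced by $G$ on $\Hom(Y,Y) = (k-1)\Corr(\C_{/Y \times_S Y},E)^\circ$. By induction, $e_Y(U) \to e_Y(Y) = \id$ is an isomorphism for every cover $U \to Y$. Lemma \ref{lem descent} shows that $\Hom_K(G(-),T)$ is a sheaf for all $T \in K$, which proves the claim.

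Applied to the objects $X$ and $*$ of $n\Corr(\C,E)^\circ$, the claim gives the final assertion of the proposition. Its case $X = *$ is (1).
\end{proof}

\begin{notation}\label{not T}
Let $\Fr: \widehat\Cat \to \W_2$ be the symmetric monoidal left adjoint to the forgetful functor. For small $J$ we have $\Fr J = \Fun(J^\op, \Pr)$ and $\widehat{\Fr J} = \Fun(J^\op, \W_1)$. A symmetric monoidal structure on $J$ induces Day convolution.

The \emph{localization} of $M \in \W_2$ at a set $W$ of arrows is the pushout of $\coprod_W \Fr[1] \to \coprod_W \Fr[0]$ along the evident map to $M$. Localizations are epimorphisms, and they are closed under colimits and tensor products in the arrow category of $\W_2$.

Let $\T(S)$ be the localization of $\Fr J_S$ at the maps $\colim_{V \to U} V \to Y$, for all covers $U \to Y$ over $S$. Then $\widehat{\T(S)}$ is the category of functors $\Corr(\C_{/S},E) \to \W_1$ which are sheaves with respect to pullback. Since a small set of covers suffices, $\T(S)$ is a small colimit of compact objects of $\W_2$, and so it is compact.
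\end{notation}

\begin{proposition}\label{prop sheafify}
There is a $\W_2$-spectrum $\mathbf T$ such that for every tower $A$, the anima $\Map(\mathbf T, \mathbf r A)$ is the anima of local representations in $A$. The cells of $\mathbf T_k$ of dimension less than $k$ come from $\mathbf C^\circ_k$, and the top Hom corresponding to $J_S$ is $\T(S)$.
\end{proposition}
\begin{proof}
Let $\Sk$ be the category of pairs $(J,N)$ consisting of a large category $J$ and a localization $\Fr J \to N$. It is a full subcategory of the comma category of $\Fr$, closed under colimits and tensor products. It is generated under colimits by the pairs for which $J$ and the set of inverted arrows are small. Hence it is a base.

Consider the symmetric monoidal projections $G(J,N) = J$ and $L(J,N) = N$. The functor $L$ preserves colimits, and we denote its right adjoint by $\rho$. The functor $G$ has the symmetric monoidal left adjoint $J \mapsto (J, \Fr J)$, whose composite with $L$ is $\Fr$. It follows that $G\rho: \W_2 \to \widehat\Cat$ is the forgetful functor, and that $G$ is an isomorphism on maps out of the unit. Since localizations are epimorphisms, $G$ satisfies the hypotheses of lemma \ref{lem lift}.

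We claim that the pairs $(J_S, \T(S))$ define a lift $\mathbf C^\tau$ of $\mathbf C^\circ$ to $\Sk$. Consider a functor $J_S \times J_{S'} \to J_{S''}$ given by a composition or a tensor product. After fixing an object of $J_{S'}$, its restriction to $\C_{/S}$ has the form $Y \mapsto Y \times_S Q$ for some span $S \leftarrow Q \to S''$. Its extension to presheaves is given by the same formula, so it sends covers to covers. The same holds in the other variable. As the objects of $J$ generate $\Fr J$ under weighted colimits, the map $\Fr J_S \otimes \Fr J_{S'} \to \T(S'')$ factors through $\T(S) \otimes \T(S')$. Lemma \ref{lem lift}(1) now proves the claim.

Set $\mathbf T = L_! \mathbf C^\tau$. Then $\Map(\mathbf T, \mathbf r A) = \Map(\mathbf C^\tau, \rho_! \mathbf r A)$. By lemma \ref{lem lift}(2), this is the anima of those representations which factor through $\T(S)$ on each top Hom $J_S$. This is condition (5) of proposition \ref{prop descent}.
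\end{proof}

\section{Construction of \texorpdfstring{$n\Sh^\sharp$}{the categorification}}

We are now ready to prove the existence theorems. Write $\T = \mathbf T_0 = \T(*)$. It is a symmetric monoidal localization of $\Fun(\Corr(\C,E),\Pr)$.

\begin{construction}\label{construction}
Let $\Sh$ be a formalism which is a sheaf. It is a commutative algebra for Day convolution (\cite{HA} example 2.2.6.9) whose underlying object is local, so we may regard it as a commutative algebra in $\T$. Let $\mathbf K$ be obtained from $\mathbf T$ by applying proposition \ref{prop scalars} to the map $\T \to \Mod_{\Sh}(\T)$. By \cite{HA} theorem 4.8.4.6, its top Homs are
\[
\T(S) \otimes_\T \Mod_{\Sh}(\T) = \Mod_{\Sh}(\T(S)).
\]
We set $\nPr{n}_{\Sh} = (\mathbf P \mathbf K)_n$, and let $\Sh^\sharp$ be the local representation classified by the composite $\mathbf T \to \mathbf K \to \mathbf r \mathbf P \mathbf K$.
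\end{construction}

\begin{proof}[Proof of theorem \ref{thm main}]
If $\Sh$ has a local categorification then it is a sheaf by definition. Assume that $\Sh$ is a sheaf, and apply construction \ref{construction}.

Let $F$ be a local representation in a tower $A$. By propositions \ref{prop tower}, \ref{prop scalars} and \ref{prop sheafify}, a map $\Sh^\sharp \to F$ is the same as a map of commutative $\T$-algebras $\Mod_{\Sh}(\T) \to A_1$. By \cite{HA} section 4.8.5, this is the same as a map of commutative algebras from $\Sh$ to the image of the unit under the right adjoint $\widehat A_1 \to \widehat\T$. Here preservation of compact objects is automatic, since it can be tested on free modules. The image of the unit is the lax symmetric monoidal functor $\Hom_{A_1}(F_1(-),1) = 1\Sh_F$.

For $F = \Sh^\sharp$ the right adjoint is the forgetful functor from $\Sh$-modules. So the identity of $\Sh^\sharp$ corresponds to an isomorphism $\Sh = 1\Sh$. Thus $\Sh^\sharp$ is a local categorification, and (1) holds.

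The free module functor $\T(S) \to \Mod_{\Sh}(\T(S))$ satisfies the hypotheses of lemma \ref{lem compact}, so the top Homs of $\mathbf K$ are compact. The cells of $\mathbf K_k$ of dimension less than $k$ come from the small category $\mathbf C^\circ_k$. Proposition \ref{prop tower} therefore gives the presentability statements in (2), the generation statement for $n \geq 3$, and (4) for $n \geq 2$. It also gives
\[
2\Sh(X) = \Mod_{\Sh}(\T(X)).
\]
This is generated under weighted colimits by the free modules on the objects of $J_X$, which are the objects $[Y/X]$. This completes the proof of (2).

If $\tau$ is trivial, then $\T = \Fun(\Corr(\C,E),\Pr)$, and $\Gamma$ on $\Mod_{\Sh}(\T)$ is evaluation at $*$. This gives the remaining case of (4). Finally, (3) is lemma \ref{lem kernel}.
\end{proof}

\begin{remark}\label{rem atomic}
The proof shows that the generators $[Y/X]$ of $n\Sh(X)$ are atomic for $n \geq 3$. If $\tau$ is trivial they are also atomic for $n=2$, since $\Hom([Y/X],-)$ is then evaluation at $Y$.
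\end{remark}

\begin{proof}[Proof of theorem \ref{thm covariant}]
Take $\tau$ trivial. Let $D \subseteq \Mod_{\Sh}(\T)$ be the full $\W_1$-enriched subcategory on the objects $1\Sh^\sharp(X)$. It is symmetric monoidal and its Homs are presentable. By remark \ref{rem atomic} we have $PD = \Mod_{\Sh}(\T)$. Put $R = P(D^\op)$. This is compact by the proof of proposition \ref{prop tower}, and it receives a symmetric monoidal functor from $\Corr(\C,E)$.

Let $F_1: \Corr(\C,E) \to A_1$ be a symmetric monoidal functor with $A_1 \in \CAlg(\W_2)$. By (E2), its extensions to $R$ are the symmetric monoidal enriched functors $D \to (rA_1)^\op$ under $\Corr(\C,E)^\op$. All objects of $D$ come from $\Corr(\C,E)^\op$ and the Yoneda embedding is fully faithful, so we may replace the target by $P((rA_1)^\op)$. We may then replace the source by $PD = \Mod_{\Sh}(\T)$. As in the previous proof, the extensions are therefore equivalent to lax symmetric monoidal transformations
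\[
\Sh \to \Hom_{(rA_1)^\op}(F_1(-),1) = \Gamma F_1.
\]
The identity of $R$ corresponds to the isomorphism $\Sh = \Hom_D(-,1)$.

Let $\mathbf C$ be the $\widehat\Cat$-spectrum with $k$-th term $(k+1)\Corr(\C,E)$. Consider the tower
\[
A = \mathbf P\big((\Fr_! \mathbf C)_R\big).
\]
By propositions \ref{prop scalars} and \ref{prop tower} and the previous paragraph, it carries the initial covariant categorification of $\Sh$. The top Homs of $(\Fr_!\mathbf C)_R$ are
\[
\Fr \Corr(\C_{/S},E) \otimes_{\Fr \Corr(\C,E)} R.
\]
They are compact by the bar resolution. They are generated under weighted colimits by the objects of $\C_{/S}$, because $R$ is generated by the objects of $\C$. Proposition \ref{prop tower} now gives presentability, (a), and (b) for $n \geq 2$. For $n=1$, the functor $\Gamma$ on $R = P(D^\op)$ is evaluation at the unit, so (b) holds as well.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm tqft}]
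By \cite{CHS} theorem D, the assignment $W \mapsto \Maps(W,X)$ defines a symmetric monoidal functor $(n+1)\Cob \to (n+1)\Corr(\C)$. Its restriction to $n\Cob$ factors through $(n+1)\Corr(\C,E)$. Let $\chi_X$ be the composite with the functor $F_{n+1}$ of theorem \ref{thm covariant}. Then $\chi_X(M) = F_1(\Maps(M,X))$, which gives the formula.

For the last assertion, a bordism $W$ of dimension $n+1$ is obtained from its outgoing face $N$ by attaching finitely many cells of dimension at most $n+1$. Hence $\Maps(W,X) \to \Maps(N,X)$ is a composite of base changes of the maps $X \to \Maps(S^d,X)$ with $-1 \leq d \leq n$, and belongs to $E$.
\end{proof}

\section{Uniqueness and stacks}

Both parts of theorem \ref{thm compare} rest on the following criterion.

\begin{proposition}\label{prop recognize}
Let $\phi: F \to F'$ be a map of representations. Let $m = 2$, or let $m=1$ and assume that $E$ contains all maps. Suppose that for every $X$:
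\begin{enumerate}[\normalfont (i)]
\item The map $m\Sh_F(X) \to m\Sh_{F'}(X)$ is an equivalence.
\item For $n > m$, the objects $[Y/X]$ are atomic generators of both $n\Sh_F(X)$ and $n\Sh_{F'}(X)$.
\end{enumerate}
Then $\phi$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $n > m$, and suppose that $\phi$ is an equivalence on $(n-1)\Sh_F(Z)$ for all $Z$. By lemma \ref{lem kernel}, the map $n\Sh_F(X) \to n\Sh_{F'}(X)$ is fully faithful on the objects $[Y/X]$. It is then an equivalence by (ii) and (E2). By induction this holds for all $n \geq m$. Taking $X = *$ shows that $\phi$ is an equivalence on each term of the tower.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm compare}]
We begin with (1). Let $F$ be a categorification satisfying (a) and (b). Theorem \ref{thm main} gives a unique map of categorifications $\Sh^\sharp \to F$. The objects $[Y/X]$ generate $n\Sh_F(X)$ by (a) and self duality. They are atomic by (b) and lemma \ref{lem kernel}(2). The same holds for $\Sh^\sharp$ by remark \ref{rem atomic}, so proposition \ref{prop recognize} applies with $m=1$.

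We now prove (2). The induced topology on $\C'$ is the one whose equivalences are the maps of presheaves which restrict to $\tau$-equivalences on $\C$. Its sheaves are the right Kan extensions of sheaves on $\C$, and likewise over any $S \in \C$. We use primes for the constructions attached to $\C'$.

Fix $S \in \C$ and consider $i: J_S \to J'_S$. Let $Z \in \C_{/S}$ and $X \in \C'_{/S}$. A morphism $Z \to X$ in $J'_S$ is a span $Z \leftarrow Q \to X$ whose left leg is in $E'$. This forces $Q$ to belong to $\C$ and the left leg to belong to $E$. Hence
\[
\Map_{J'_S}(Z,X) = \colim_{Q \to Z} \Map_S(Q,X),
\]
where the colimit is over the anima of maps in $E$ with target $Z$. It follows that $i$ is fully faithful, and that
\[
\Map_{J'_S}(i(-),X) = \colim_{V \in \C_{/X}} \Map_{J_S}(-,V).
\]
So a $\W_1$-valued presheaf $M$ on $J'_S$ is right Kan extended from $J_S$ if and only if $M(X) = \lim_{V \in \C_{/X}} M(V)$ for all $X$. Consequently restriction is an equivalence $\widehat{\T'(S)} \to \widehat{\T(S)}$. Passing to left adjoints, $\T(S) \to \T'(S)$ is an equivalence.

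For $S = *$ this equivalence is symmetric monoidal. Passing to commutative algebras gives the unique extension $\Sh'$. Its values are presentable, being small limits of values of $\Sh$.

The inclusion $\C \to \C'$ preserves covers, so by lemma \ref{lem lift}(2) it induces a map $\mathbf T \to \mathbf T'$. We have shown that this is an equivalence on top Homs. After extending scalars, the same is true of $\mathbf K \to \mathbf K'$. Applying $\mathbf P$, we obtain a map from $\Sh^\sharp$ to the restriction of $\Sh'^\sharp$ to $\C$, which is an equivalence on $2\Sh(X)$ for all $X \in \C$.

Let $n \geq 3$ and $X \in \C$. The objects $[Y/X]$ with $Y \in \C'_{/X}$ are atomic generators of $n\Sh'(X)$. The map of presheaves $\colim_{V \in \C_{/Y}} V \to Y$ is a cover, so proposition \ref{prop descent} gives $[Y/X] = \colim_{V \in \C_{/Y}} [V/X]$. Hence the objects with $Y \in \C_{/X}$ already generate, and proposition \ref{prop recognize} applies with $m=2$.
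\end{proof}

\section{Variance and continuity}

We end by proving theorem \ref{thm sharp}. When all maps admit pushforwards, we can say exactly when descent is compatible with the continuity of $\Gamma$. The equivalence of (1) and (2) below is a variant of \cite{Cat} proposition 4.2.

\begin{proposition}\label{prop continuous}
Suppose that $E$ contains all maps. Let $\Sh$ be a formalism and let $\tau$ be a topology. The following are equivalent:
\begin{enumerate}[\normalfont (1)]
\item $\Sh$ is a $\tau$-cosheaf with respect to pushforward.
\item The categorification attached to the trivial topology is $\tau$-local.
\item $\Sh$ has a $\tau$-local categorification for which $\Gamma: A_1 \to \W_1$ preserves colimits.
\end{enumerate}
\end{proposition}
\begin{proof}
Theorem \ref{thm main}(4) shows that (2) implies (3). In the situation of (3), $F_1$ is a cosheaf by proposition \ref{prop descent}. Hence so is $\Sh = \Gamma F_1$, which is (1).

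Assume (1) and let $U \to Y$ be a cover. By proposition \ref{prop descent} we must show that $[U/Y] \to [Y/Y]$ is an isomorphism in $2\Sh(Y)$. This can be tested on Homs from the atomic generators $[Z/Y]$. By lemma \ref{lem kernel}(2), the resulting map is $\colim_{V \to U} \Sh(V \times_Y Z) \to \Sh(Z)$. It is an equivalence because $U \times_Y Z \to Z$ is a cover.
\end{proof}

\begin{notation}
Let $k$ be a field, and put $R = k[x_1,x_2,\dots]$ and $S = \Spec R$. Let $U_m \subseteq S$ be the complement of the vanishing locus of $x_1,\dots,x_m$. Let $X = \bigcup_m U_m$ be the complement of the origin, with inclusion $j: X \to S$.

Let $\C$ be the poset
\[
U_1 \subset U_2 \subset \cdots \subset X \subset S.
\]
We give it the Zariski topology, in which the only nontrivial covering sieve is the one on $X$ generated by the $U_m$. Let $E$ consist of all maps other than $j$. This class is stable under composition and base change, and its members are quasi-compact open immersions. Hence $\QCoh$ is a formalism on $(\C,E)$ with $f_! = f_*$ (\cite{HM} proposition 3.3.3). It is a sheaf by Zariski descent.
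\end{notation}

\begin{lemma}\label{lem section}
The functor $j^*: \QCoh(S) \to \QCoh(X)$ has no colimit preserving $\QCoh(S)$-linear section.
\end{lemma}
\begin{proof}
The fiber of the map from $R$ to the derived global sections of $\mathcal O_{U_m}$ is the local cohomology of $R$ along the regular sequence $x_1,\dots,x_m$. It is concentrated in cohomological degree $m$. The limit of these fibers vanishes, so $j_*\mathcal O_X = R$, where $j_*$ denotes the right adjoint of $j^*$.

Suppose that $t$ is a section as in the statement, and put $M = t(\mathcal O_X)$. The isomorphism $j^*M = \mathcal O_X$ is adjoint to a map $M \to R$, which is inverted by $j^*$. Its cofiber $Q$ therefore satisfies $Q[x_1^{-1}] = 0$. So the image of $1$ in $\pi_0 Q$ is killed by some power $x_1^a$. In other words, the composite $R \xrightarrow{x_1^a} R \to Q$ is null.

Let $N = R/(x_1^{a+1}, x_2, x_3, \dots)$. Since $j^*N = 0$, linearity gives $N \otimes_R M = t(j^*N) = 0$. Thus $N \to N \otimes_R Q$ is an isomorphism. It follows that $x_1^a$ acts by zero on $N$, which is false.
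\end{proof}

\begin{proof}[Proof of theorem \ref{thm sharp}]
Write $a_m: U_m \to X$ and $b_m: U_m \to S$ for the inclusions. We start with an observation. Let $G$ be any functor out of $\Corr(\C,E)$ such that the maps $G(a_{m+})$ exhibit $GX$ as $\colim_m GU_m$. Then $G(j^+)$ has a section. Indeed, the cocone $G(b_{m+})$ induces a map $t: GX \to GS$. In the ordinary category $\Corr(\C,E)$ we have an equality of cocones $j^+ b_{m+} = a_{m+}$, so $G(j^+)\, t = \id$.

To prove (1), suppose that $F$ is a covariant categorification of $\QCoh$ for which $\Gamma F_2$ is a sheaf. For $V \subseteq X$, let $\langle V \rangle \in \Gamma(F_2X)$ be the image of the span $S \leftarrow V \to X$. This is functorial in $V$, since all maps in $\C_{/X}$ belong to $E$. The map
\[
\colim_m \langle U_m \rangle \to \langle X \rangle
\]
becomes an isomorphism on each $U_l$, because pullback preserves colimits and makes the diagram eventually constant. By descent it is an isomorphism.

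Composition with $F_2(j_+): F_2X \to F_2S = 1$ preserves colimits, so $\colim_m F_1U_m = F_1X$ in $A_1$. By the observation, $F_1(j^+)$ has a section. The lax symmetric monoidal functor $\Gamma$ takes values in modules over $\Gamma(1) = \QCoh(S)$ in $\W_1$. Applying it produces a colimit preserving linear section of $j^*$, contradicting lemma \ref{lem section}.

To prove (2), consider the restriction of $\QCoh$ to $\C_{/X}$, where every map belongs to $E$. Suppose that it has a local categorification for which $\Gamma$ preserves colimits on $A_1$. By proposition \ref{prop continuous}, we have $\QCoh(X) = \colim_m \QCoh(U_m)$ along the pushforward functors. This is then also a colimit of $\QCoh(S)$-modules. The observation, applied to
\[
\QCoh: \Corr(\C,E) \to \Mod_{\QCoh(S)}(\W_1),
\]
again contradicts lemma \ref{lem section}.
\end{proof}

\begin{thebibliography}{ALRS26}

\bibitem[ALRS26]{ALRS} J. Ansch\"utz, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

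\bibitem[Aok25]{Aoki} K. Aoki, \emph{Higher presentable categories and limits}, arXiv:2510.13503.

\bibitem[Aok26]{AokiB} K. Aoki, \emph{Berkovich $2$-motives and normed ring stacks}, arXiv:2603.01877.

\bibitem[CHS21]{CHS} D. Calaque, R. Haugseng and C. Scheimbauer, \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, arXiv:2108.02473.

\bibitem[DG20]{DG} B. Drew and M. Gallauer, \emph{The universal six-functor formalism}, arXiv:2009.13610.

\bibitem[GR17]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Vol. I}, Mathematical Surveys and Monographs 221, American Mathematical Society, 2017.

\bibitem[GH15]{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem[Hau18]{Haugseng} R. Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018).

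\bibitem[Hei23]{Heine} H. Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).

\bibitem[HM24]{HM} C. Heyer and L. Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[RZ25]{RZ} D. Reutter and M. Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.

\bibitem[RC25]{RC} J. E. Rodr\'iguez Camargo, \emph{Cartier duality for gerbes of vector bundles}, arXiv:2512.24967.

\bibitem[Sch25]{Six} P. Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

\bibitem[Sch26]{Gest} P. Scholze, \emph{Geometry and higher category theory}, lecture notes on joint work with G. Stefanich, Bonn, 2025/26.

\bibitem[Ste20]{Pres} G. Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035.

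\bibitem[Ste21]{Thesis} G. Stefanich, \emph{Higher quasicoherent sheaves}, Ph.D. thesis, University of California, Berkeley, 2021.

\bibitem[Ste25]{Cat} G. Stefanich, \emph{Categorification of sheaf theory}, arXiv:2511.09553.

\end{thebibliography}

\end{document}
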